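\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ds}{\delta_S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sd}{\mathsf d}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\be}{\mathbf e}
\newcommand{\av}[1]{\langle #1\rangle}

\title[A short proof of the stability of composite waves]
{A short proof of the stability of generic Riemann solutions for the heat-conductive ideal gas without viscosity}
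\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the one-dimensional ideal gas with heat conduction and no viscosity, Guo, Li, Wu and Xu proved the time-asymptotic stability of a weak composite wave made of a rarefaction wave, a viscous contact wave and a shifted viscous shock. We give a short, self-contained proof of their theorem, with the same hypotheses, shift and conclusions. The shock estimate is reduced to evaluating two quadratic forms on one vector of $\R^3$. The contact wave is controlled by elementary multipliers built from $1/(1+t+x^2)$, without a heat-kernel inequality. All derivative bounds come from one second-order energy estimate and one cross term with constant coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Lagrangian mass coordinates, an ideal gas that conducts heat but has no viscosity obeys
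\begin{equation}\label{sys}
\begin{cases}
v_t-u_x=0, & x\in\R,\ t>0,\\
u_t+p_x=0,\\
\big(c_v\theta+\tfrac12u^2\big)_t+(pu)_x=\kappa\big(\theta_x/v\big)_x .
\end{cases}
\end{equation}
The unknown $U=(v,u,\theta)$ consists of the specific volume $v>0$, the velocity $u$ and the temperature $\theta>0$. The pressure and the entropy are
\[
p=\frac{R\theta}{v},\qquad s=R\log v+c_v\log\theta,\qquad\text{with } c_v=\frac{R}{\gamma-1},
\]
and $R>0$, $\gamma>1$, $\kappa>0$ are constants. We prescribe
\begin{equation}\label{data}
U(0,x)=U_0(x)\to U_\pm=(v_\pm,u_\pm,\theta_\pm)\qquad\text{as }x\to\pm\infty .
\end{equation}
The large-time behavior of $U$ is governed by the Riemann problem with states $U_\pm$ for the Euler equations, that is, for \eqref{sys} with $\kappa=0$. We consider the case in which this Riemann problem produces one wave of each type.

For viscous gases the three types of waves were first studied separately. Shocks were treated through anti-derivatives \cite{MN85,Good}, rarefaction waves by direct energy estimates \cite{MN86,NYZ}, and viscous contact waves in \cite{HMX,HXY}. Huang, Li and Matsumura \cite{HLM} combined a contact wave with rarefaction waves by means of a heat-kernel inequality. Kang, Vasseur and Wang \cite{KVW23,KVW25} were able to add a shock, using the method of $a$-contraction with shifts \cite{KV17,KV21}. Meng \cite{Meng} extended this method to general systems with positive definite viscosity, and Kwon, Meng and Vasseur \cite{KMV} gave a streamlined account for a single shock.

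For \eqref{sys}, two shocks were treated by Fan and Matsumura \cite{FM}, and a contact wave with rarefaction waves by Fan, Gong and Tang \cite{FGT}. The pattern with all three waves was settled by Guo, Li, Wu and Xu \cite{GLWX}, following the scheme of \cite{KVW25}. The same pattern has since been studied for radiating gases \cite{CE} and for viscous-dispersive fluids \cite{HK}, and decay rates in the viscous case are given in \cite{Chen}.

The purpose of this paper is to give a simpler proof of the theorem of \cite{GLWX}. We use no lemma from that paper and no earlier stability theorem.

\subsection{Riemann problem for the inviscid system}

The characteristic speeds of the Euler equations are $\lambda_1=-\sqrt{\gamma p/v}$, $\lambda_2=0$ and $\lambda_3=-\lambda_1$. On the $1$-rarefaction curve through $U_-$, the entropy is constant and $du=-\lambda_1\,dv$. We parametrize this curve by a smooth map $\Gamma$ with $\lambda_1(\Gamma(w))=w$, and we put $w_-=\lambda_1(U_-)$. We assume that there are intermediate states $U_*$ and $U^*$ such that
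\begin{itemize}
\item $U_*=\Gamma(w_*)$ with $w_*\ge w_-$ (a $1$-rarefaction wave);
\item $u^*=u_*$ and $p^*=p_*$ (a $2$-contact discontinuity);
\item $U^*$ and $U_+$ satisfy the Rankine--Hugoniot conditions with a speed $\sigma$ such that $\lambda_3(U_+)<\sigma<\lambda_3(U^*)$, and $v_+>v^*$ (a $3$-shock).
\end{itemize}
The strengths of the waves are
\[
\delta_R=v_*-v_-,\qquad \delta_C=|v^*-v_*|,\qquad \ds=v_+-v^*,\qquad \delta=\delta_R+\delta_C+\ds .
\]
For small $\delta$, all these states lie within $O(\delta)$ of $U_-$.

The rarefaction fan is $U^r(x/t)=\Gamma(w^r(x/t))$, where $w^r(\xi)=\min\{\max\{\xi,w_-\},w_*\}$. The viscous contact wave \cite{HXY} is
\begin{equation}\label{contact}
U^C(t,x)=\Big(\frac{R\Theta}{p_*},\ u_*+\frac{(\gamma-1)\kappa}{\gamma R}\frac{\Theta_x}{\Theta},\ \Theta\Big),
\end{equation}
where $\Theta=\Theta(x/\sqrt{1+t})$ is the positive self-similar solution of
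\[
\Theta_t=\nu\Big(\frac{\Theta_x}{\Theta}\Big)_x,\qquad \nu=\frac{(\gamma-1)\kappa p_*}{\gamma R^2},\qquad \Theta(-\infty)=\theta_*,\quad\Theta(+\infty)=\theta^* .
\]
The viscous shock $U^S(x-\sigma t)$ is the traveling wave of \eqref{sys} from $U^*$ to $U_+$, centered so that $v^S(0)=(v^*+v_+)/2$. Given a shift $X(t)$, the composite wave is
\begin{equation}\label{tilde}
\tilde U(t,x)=U^r(x/t)+U^C(t,x)+U^S(x-\sigma t-X(t))-U_*-U^* .
\end{equation}

\subsection{The main result}

\begin{theorem}[{\cite[Theorem 1.1]{GLWX}}]\label{main}
For every $U_-\in\R_+\times\R\times\R_+$ there are constants $\delta_0,\eps_0,C>0$ with the following property. Let $U_*,U^*,U_+$ be as above with $\delta\le\delta_0$, and suppose that
\[
\eps:=\sum_\pm\|U_0-U_\pm\|_{L^2(\R_\pm)}+\|U_{0x}\|_{H^1(\R)}<\eps_0 .
\]
Then \eqref{sys}--\eqref{data} has a unique global solution $U$ in the class \eqref{class}. The shift $X$ defined by \eqref{shift} is of class $C^1$, and
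\begin{equation}\label{reg}
\begin{gathered}
U-\tilde U\in C((0,\infty);H^1(\R)),\qquad U_{xx}\in C([0,\infty);L^2(\R)),\\
\theta_{xxx}-\theta^S_{xxx}(x-\sigma t-X(t))\in L^2(0,\infty;L^2(\R)).
\end{gathered}
\end{equation}
For all $t>0$,
\begin{equation}\label{bound}
\|(U-\tilde U)(t)\|_{L^2(\R)}+\|U_x(t)\|_{H^1(\R)}\le C(\eps+\delta^{1/4}).
\end{equation}
Finally,
\begin{equation}\label{limit}
\lim_{t\to\infty}\ \sup_{x\in\R}|(U-\tilde U)(t,x)|=0,\qquad \lim_{t\to\infty}|\dot X(t)|=0 .
\end{equation}
\end{theorem}

\begin{remark}
The reflection $(x,u)\mapsto(-x,-u)$ gives the corresponding statement for a $1$-shock, a contact wave and a $3$-rarefaction wave, with $U_+$ as the given state.
\end{remark}

\subsection{Main difficulties and key ideas of the proof}

We keep the framework of \cite{KVW25,GLWX}, namely a weighted relative entropy with a shifted shock. It presents three difficulties, and each is handled more directly here.

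\emph{The shock is compressive.} We compute the relative entropy in the variables $(v,s)$. The identity is then an instance of the chain rule, and the shock and the rarefaction wave enter through the same convex function $p(v,s)$. For rarefaction waves this use of convexity is classical; see \cite{NYZ}. Our weight is $1+\Lambda(v^S-v^*)$ with a fixed constant $\Lambda$. This choice is taken from \cite{Meng,KMV}, and weights for the transversal fields go back to \cite{Good}. It makes all cubic terms negligible at once, whereas the larger weight of \cite{GLWX} calls for further interpolation and interaction estimates.

We then split the perturbation into its mean across the shock layer and its fluctuation. After the Poincar\'e inequality of \cite{KV21}, two quadratic forms on $\R^3$ remain. By Finsler's lemma \cite{Fin} it suffices to evaluate them on the eigenvector of the shock. The whole leading-order analysis thus comes down to the inequalities $\frac32>1$ and $12>1$.

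\emph{Only the temperature is dissipated.} We estimate the second derivatives and obtain the first derivatives by interpolation. The dissipation of $v$ and $u$ comes from a compensating term in the sense of Kawashima and Shizuta \cite{Kaw,SK}. With frozen coefficients and the inner product of $H^1$, a single term serves for both orders. These two steps replace the four derivative lemmas of \cite[Section 5]{GLWX}.

\emph{The contact wave decays at a critical rate.} The necessary space-time estimate is quoted in \cite{GLWX} from \cite{KVW25} and originates in \cite{HLM}. From \cite{HLM} we keep the idea of treating the acoustic and non-acoustic parts separately, the former with the primitive of the weight as a multiplier. For the non-acoustic part we use the exact entropy difference, whose equation has no convective term, and the rational weight $\omega=1/(1+t+x^2)$. The heat-kernel inequality is then replaced by the identities
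\[
\big((1+t)\omega\big)_t=x^2\omega^2,\qquad (x\omega)_x=\omega-2x^2\omega^2 .
\]

Section \ref{s2} derives the properties of the three waves. Section \ref{s3} deduces Theorem \ref{main} from an a priori estimate, which is proved in Sections \ref{s4} and \ref{s5}. Apart from the existence of $\Theta$, which is part of the definition of $\tilde U$, we quote only local existence for \eqref{sys}, Friedrichs' commutator lemma, and the $L^1$ contraction for the Burgers equation.

\medskip
\noindent$\bullet$ {\bf Notation.} The constants $C,c>0$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $U_-,R,\gamma,\kappa$ and the number $L$ fixed in Section \ref{s-shift}. We always take $\delta$ small. We write $\|\cdot\|$ for the norm of $L^2(\R)$, $\int$ for $\int_\R dx$, $\iint$ for $\int_0^T\!\int_\R dx\,dt$, and $L^2_TH^k$ for $L^2(0,T;H^k(\R))$. The standard basis of $\R^3$ is $\be_1,\be_2,\be_3$, and
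\[
\tau=1+t,\qquad \omega=\frac1{\tau+x^2},\qquad \beta=\frac{\delta}{1+\delta t}\le\min\{\delta,\tau^{-1}\}.
\]

\section{Preliminaries}\label{s2}

\subsection{Approximate rarefaction wave}

As in \cite{MN86}, let $w$ solve $w_t+ww_x=0$ with initial value $w_0(x)=\frac{w_*+w_-}2+\frac{w_*-w_-}2\tanh x$. Then $U^R(t,x)=\Gamma(w(\tau,x))$ is a smooth solution of the Euler equations with constant entropy.

\begin{lemma}\label{lemR}
\begin{enumerate}
\item We have $0\le u^R_x\lesssim\beta$, $\|u^R_x\|_{L^1}\lesssim\delta$, and
\[
|U^R_t|+\sum_{k=1}^4|\partial_x^kU^R|\lesssim u^R_x,\qquad \sum_{k=2}^4\|\partial_x^kU^R\|_{L^1}\lesssim\beta .
\]
\item For $x\ge w_*\tau$, $\ |U^R-U_*|+u^R_x\lesssim\delta e^{-2(x-w_*\tau)}$.
\item $\|U^R-U^r\|\lesssim\delta$ and $\|U^R-U^r\|_{L^\infty}^2\lesssim\delta/t$. The first bound also holds at $t=0$, with $U^r$ replaced by its Riemann data.
\end{enumerate}
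\end{lemma}

\begin{proof}
Write $x=x_0+\tau w_0(x_0)$, so that $w=w_0(x_0)$. The number $j=w_0'(x_0)$ is comparable to $\delta_Re^{-2|x_0|}$, the derivatives of $w_0$ of orders one to four are $O(j)$, and $\partial_x=(1+\tau j)^{-1}\partial_{x_0}$. Hence $w_x=j/(1+\tau j)\lesssim\beta$, and for $k=2,3,4$,
\[
|\partial_x^kw|\lesssim\frac{j}{(1+\tau j)^3},\qquad
\|\partial_x^kw\|_{L^1}\lesssim\int_\R\frac{j\,dx_0}{(1+\tau j)^2}\lesssim\frac{\delta_R}{1+\tau\delta_R}\le\beta .
\]
Since $u^R_x=\frac{2v^R}{\gamma+1}w_x$ and $\int w_x\lesssim\delta$, the chain rule gives (1). Part (2) follows from $x_0\ge x-w_*\tau$.

The $L^1$ distance between two entropy solutions of the Burgers equation does not increase \cite[Chapter 6]{Daf}. Thus $\|U^R-U^r\|_{L^1}\lesssim\delta$, as this holds at $t=0$. The difference $U^R-U^r$ is $O(\delta)$ and has Lipschitz constant $O(1/t)$, and (3) follows.
\end{proof}

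\subsection{Viscous shock wave}

We use the following constants, all determined by $U_-$:
\[
\sigma_0=\lambda_3(U_-),\quad r_3=-\frac{(\gamma-1)\theta_-}{v_-},\quad r=(1,-\sigma_0,r_3),\quad
\alpha=\frac{(\gamma+1)\sigma_0^3}{2v_-},\quad \kappa_0=\frac{\kappa}{v_-\theta_-}.
\]
The Lax inequalities give $\sigma=\sigma_0+O(\delta)$.

\begin{lemma}\label{lemS}
The function $y(\xi)=(v^S(\xi)-v^*)/\ds$ increases from $0$ to $1$, and
\begin{equation}\label{logistic}
(U^S)'=(r+O(\delta))(v^S)',\qquad \kappa_0\,y'=(1+O(\delta))\,\alpha r_3^{-2}\ds\,y(1-y).
\end{equation}
Moreover, $\sum_{k=1}^4|\partial_\xi^kU^S|\lesssim(v^S)'\lesssim\ds^2e^{-c\ds|\xi|}$. The difference between $U^S$ and $U^*$ for $\xi\le0$, and between $U^S$ and $U_+$ for $\xi\ge0$, is $O(\ds e^{-c\ds|\xi|})$.
\end{lemma}

\begin{proof}
Put $d=v^S-v^*$. The first two equations of \eqref{sys} integrate to $u^S=u^*-\sigma d$ and $p^S=p^*-\sigma^2d$. Hence $\theta^S=p^Sv^S/R$ is a quadratic polynomial in $d$, with derivative $(p^S-\sigma^2v^S)/R=r_3+O(\delta)$. The third equation integrates to
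\[
\frac{\kappa(\theta^S)'}{v^S}=-\sigma\Big[c_v(\theta^S-\theta^*)+p^*d-\frac{\sigma^2}2d^2\Big]
=-\frac{(\gamma+1)\sigma^3}{2(\gamma-1)}\,d\,(\ds-d).
\]
For the last equality, both sides are quadratic in $d$ with the same leading coefficient, and they vanish at $d=0$ and, by the Rankine--Hugoniot conditions, at $d=\ds$.

So the profile is determined by a scalar equation $y'=\ds m(v^S)y(1-y)$, where $m$ is smooth with bounded derivatives and $\kappa_0m=\alpha r_3^{-2}+O(\delta)$. This proves \eqref{logistic}. The remaining bounds follow by differentiating this equation, and from $y(0)=\frac12$ and $(\log\frac y{1-y})'\ge c\ds$.
\end{proof}

\subsection{Viscous contact wave}

\begin{lemma}\label{lemC}
The wave \eqref{contact} satisfies
\[
\sum_{k=1}^4|\partial_x^kU^C|\lesssim\delta\tau^{-1/2}e^{-cx^2/\tau}\lesssim\delta\tau^{1/2}\omega,\qquad |U^C_t|\lesssim\delta\omega,\qquad
\|u^C_t\|_{H^2}+\|\theta^C_{xxx}\|\lesssim\delta\tau^{-5/4}.
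\]
The difference between $U^C$ and $U_*$ for $x\le0$, and between $U^C$ and $U^*$ for $x\ge0$, is $O(\delta e^{-cx^2/\tau})$.
\end{lemma}

\begin{proof}
In the variable $z=x/\sqrt\tau$, the function $j=\Theta'/\Theta$ solves $j'=-z\Theta j/(2\nu)$. Thus $j$ does not change sign, $\Theta$ lies between $\theta_*$ and $\theta^*$, and $|j(0)|e^{-Cz^2}\le|j|\le|j(0)|e^{-cz^2}$. Since $\int j\,dz=\log(\theta^*/\theta_*)$, we get $|j(0)|\lesssim\delta$. Differentiating the equation gives $|\Theta^{(k)}(z)|\lesssim\delta e^{-cz^2}$ for $1\le k\le5$. All the claims now follow from \eqref{contact} by scaling.
\end{proof}

\section{Proof of the main result}\label{s3}

\subsection{Reformulation and local existence}

We write \eqref{sys} as $U_t+\cL(U)=0$, where
\[
\cL(U)=A(U)U_x-\frac{\kappa}{c_v}\Big(\frac{\theta_x}v\Big)_x\be_3,\qquad
A(U)=\begin{pmatrix}0&-1&0\\-p/v&0&R/v\\0&p/c_v&0\end{pmatrix}.
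\]
The matrix $\sS(U)=\operatorname{diag}(p/v,\,1,\,c_v/\theta)$ makes $\sS A$ symmetric, so the system is symmetric hyperbolic-parabolic. Fix a smooth function $\underline U$ equal to $U_\pm$ for $\pm x\ge1$. By a solution on $[0,T]$ we mean one with
\begin{equation}\label{class}
U-\underline U\in C([0,T];H^2),\qquad \theta_{xxx}\in L^2_TL^2,\qquad \inf v>0,\quad\inf\theta>0 .
\end{equation}
The following is the standard local theory for such systems \cite[Chapter II]{Kaw}. Allowing a non-constant $\underline U$ only adds lower-order terms with compact support.

\begin{proposition}\label{local}
If $U_0-\underline U\in H^2$ and $\inf v_0,\inf\theta_0>0$, then \eqref{sys}--\eqref{data} has a unique solution on some interval $[0,T_0]$. The time $T_0>0$ depends only on an upper bound for $\|U_0-\underline U\|_{H^2}$ and on positive lower bounds for $v_0$ and $\theta_0$.
\end{proposition}

From now on $U^S$ and $y$ are evaluated at $x-\sigma t-X(t)$. We set
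\[
\bar U=U^R+U^C+U^S-U_*-U^*,\qquad W=(\phi,\psi,\vt)=U-\bar U .
\]
Note that $\bar U=U_-+O(\delta)$. At each fixed time, $y$ is a coordinate on the line, and we write
\[
\av f=\int_0^1f\,dy=\frac1\ds\int v^S_xf
\]
for the mean of $f$ across the shock layer.

\subsection{Construction of the shift}\label{s-shift}

Fix $L\ge0$ and any $\lambda\in[0,L\sqrt{\ds}]$. Let $X(0)=0$ and
\begin{equation}\label{shift}
\dot X=-\frac M\ds\int(1+\lambda y)\,U^S_x\cdot\sS(\bar U)W,\qquad M=\frac{3(\gamma+1)}{2v^*\lambda_3(U^*)} .
\end{equation}
For $\ds\ll\lambda$ this is exactly the shift of \cite{GLWX}. The parameter $\lambda$ plays no role in our proof, and one may take $\lambda=0$.

For a given solution $U$ on $[0,T]$, the right side of \eqref{shift} is a bounded continuous function of $(t,X)$ with bounded derivative in $X$. Hence \eqref{shift} has a unique solution $X\in C^1([0,T])$, and $W\in C([0,T];H^2)$. By \eqref{logistic},
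\begin{equation}\label{Xdot}
\dot X=-M_0\,\ell\cdot\av W+O(\delta^{1/2})\av{|W|},\qquad |\dot X|\lesssim\av{|W|}\le\|W\|_{L^\infty},
\end{equation}
where $\ell=\sS(U_-)r$ and $M_0=3(\gamma+1)/(2v_-\sigma_0)$.

\subsection{A priori estimates}

Define
\begin{gather*}
\cG^S=\int v^S_x|W|^2=\ds\av{|W|^2},\qquad \cG^C=\int\omega|W|^2,\qquad D^2=\|W_x\|_{H^1}^2+\|\vt_{xxx}\|^2,\\
\cN^2=\sup_{[0,T]}\|W\|_{H^2}^2+\int_0^T\big(D^2+\cG^S+\cG^C\big)\,dt .
\end{gather*}
The number $\cN$ is finite for every solution on $[0,T]$.

\begin{proposition}\label{apriori}
There are $\delta_1,\eps_1,C_0>0$ such that, if $\delta\le\delta_1$ and $U$ is a solution on $[0,T]$ with $\sup_{[0,T]}\|W\|_{H^2}\le\eps_1$, then
\[
\cN+\|W_t\|_{L^2_TL^2}\le C_0\big(\|W(0)\|_{H^2}+\delta^{1/4}\big).
\]
\end{proposition}

\subsection{Global existence and asymptotic stability}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{lemR}--\ref{lemC} give $\|\bar U_x\|_{H^1}\lesssim\delta$ and $\|W(0)\|_{H^2}\lesssim\eps+\delta^{1/2}$. Choose $\eps_0$ and $\delta_0\le\delta_1$ so small that $\|W(0)\|_{H^2}$ and $C_0(\|W(0)\|_{H^2}+\delta^{1/4})$ are at most $\eps_1/2$. Let $[0,T^*)$ be the maximal interval of existence.

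By Proposition \ref{apriori}, the continuous function $\|W(t)\|_{H^2}$ is at most $\eps_1/2$ on any interval $[0,T]$ on which it is at most $\eps_1$. Therefore it is at most $\eps_1/2$ on $[0,T^*)$. If $T^*$ were finite, then $X$, $\|U-\underline U\|_{H^2}$, $1/v$ and $1/\theta$ would stay bounded up to $T^*$, and Proposition \ref{local} would extend the solution. Hence $T^*=\infty$, and the bound of Proposition \ref{apriori} holds with $T=\infty$.

Now $U-\tilde U=W+(U^R-U^r)$, so \eqref{bound} follows from Lemma \ref{lemR}(3). The fan is Lipschitz and piecewise smooth, so $U^R-U^r\in C((0,\infty);H^1)$. Also $\|\theta^R_{xxx}\|+\|\theta^C_{xxx}\|\lesssim\beta+\delta\tau^{-5/4}$ is square integrable in time. This gives \eqref{reg}.

Both $\|W_x\|^2$ and its derivative $-2\int W_t\cdot W_{xx}$ are integrable on $(0,\infty)$, so $\|W_x\|\to0$. Hence $\|W\|_{L^\infty}^2\le2\|W\|\|W_x\|\to0$. Together with Lemma \ref{lemR}(3) and \eqref{Xdot}, this proves \eqref{limit}.
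\end{proof}

\section{Relative entropy estimates}\label{s4}

In this section and the next we assume the hypotheses of Proposition \ref{apriori}. We put
\[
\eta=\eps_1+\delta^{1/2},\qquad \cR=\|W(0)\|_{H^2}^2+\eta\,\cN^2+\delta^{1/4}\cN .
\]
No implied constant depends on $\eta$, which we take as small as needed. By Sobolev's inequality and \eqref{Xdot}, $|U-U_-|+|U_x|+|W_x|+|\dot X|\lesssim\eta$. We shall bound each part of $\cN^2$ by $C\cR$, beginning with the following lemma.

\begin{lemma}\label{L2}
$\displaystyle\ \sup_{[0,T]}\|W\|^2+\int_0^T\big(\|\vt_x\|^2+\cG^S\big)\,dt\lesssim\cR$.
\end{lemma}

\subsection{Wave interaction estimates}

The equations for the three waves give
\begin{equation}\label{bar}
\bar U_t+\cL(\bar U)=F:=Q-\dot XU^S_x,\qquad Q=Q^I+Q^C+Q^R,
\end{equation}
where
\[
Q^I=\cL(\bar U)-\cL(U^R)-\cL(U^C)-\cL(U^S),\qquad Q^C=u^C_t\be_2,\qquad Q^R=-\frac\kappa{c_v}\Big(\frac{\theta^R_x}{v^R}\Big)_x\be_3 .
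\]

\begin{lemma}\label{lemQ}
$\ \|Q\|_{L^2_TH^2}\lesssim\delta^{1/2}$ and $\iint|Q||W|\lesssim\delta^{1/4}\cN$.
\end{lemma}

\begin{proof}
For $i\in\{R,C,S\}$ let $[U^i]=\sum_{k=1}^4|\partial_x^kU^i|$, so that $\|[U^i]\|\lesssim\delta$. As in \cite{HLM,Chen}, we cut the line at $x=\pm\sigma_0t/2$ into three intervals, called $I_R,I_C,I_S$ from left to right. We have $w_*\le-\frac34\sigma_0$ and $\sigma t+X\ge\frac34\sigma_0t$, and $x^2/\tau\ge c(t-1)$ outside $I_C$. So Lemmas \ref{lemR}--\ref{lemC} give, for $i\ne j$,
\[
\|\bar U-U^j\|_{L^\infty(I_j)}\lesssim\ds e^{-c\ds t}+\delta e^{-ct},\qquad
\|[U^i]\|_{L^2(I_j)}\lesssim\ds^{3/2}e^{-c\ds t}+\delta e^{-ct}.
\]
Each term of $\partial_x^k\cL(U)$, $k\le2$, is a smooth function of $U$ times a nonempty product of derivatives of $U$ of orders one to four. Comparing $\cL(\bar U)$ with $\cL(U^j)$ on $I_j$, we obtain there
\[
|\partial_x^kQ^I|\lesssim|\bar U-U^j|\,[U^j]+\sum_{i\ne j}[U^i].
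\]
With Lemma \ref{lemC}, it follows that
\[
\|Q^I\|_{H^2}+\|Q^C\|_{H^2}\lesssim\delta^{1/2}\ds e^{-c\ds t}+\delta\tau^{-5/4}.
\]
The right side is $O(\delta^{1/2})$ in both $L^1(0,\infty)$ and $L^2(0,\infty)$, which proves both claims for $Q^I+Q^C$.

By Lemma \ref{lemR}(1), $\|Q^R\|_{L^1}+\|Q^R\|_{H^2}\lesssim\beta$. We have $\int_0^\infty\beta^2dt=\delta$ and $\int_0^\infty\beta^{4/3}dt=3\delta^{1/3}$. The first identity gives the first claim for $Q^R$. The second identity and H\"older's inequality give
\[
\iint|Q^R||W|\lesssim\int_0^T\beta\,\|W\|^{1/2}\|W_x\|^{1/2}dt\lesssim\delta^{1/4}\cN.\qedhere
\]
\end{proof}

The remaining contributions of the profile are measured by
\[
\mu=v^S_x+u^R_x+\delta\tau^{1/2}\omega,\qquad \sd=|W_x|+\mu|W| .
\]
Lemmas \ref{lemR}--\ref{lemC} give $\mu^2\lesssim\delta^2(v^S_x+\omega)+\beta^2$, and therefore
\begin{equation}\label{mu}
|\bar U_t|+\sum_{k=1}^4|\partial_x^k\bar U|\lesssim\mu\lesssim\delta,\qquad \iint\mu^2|W|^2\lesssim\delta\cN^2 .
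\end{equation}
By \eqref{mu} and Lemma \ref{lemQ}, the error density
\begin{equation}\label{err}
\cE:=\eta|W_x|^2+\eta(v^S_x+\omega)|W|^2+\mu|W|\sd+|Q||W|\qquad\text{satisfies}\qquad\iint\cE\lesssim\cR .
\end{equation}

\subsection{Construction of the weight function}

Two quadratic forms on $\R^3$ will appear:
\begin{align*}
\bB(V)&=\frac{\sigma_0p_-}2\Big[\Big(\frac{V_3}{\theta_-}-\frac{V_1}{v_-}\Big)^2+\gamma\frac{V_1^2}{v_-^2}\Big],\\
\bG(V)&=\frac{\sigma_0}2V\cdot\sS(U_-)V-\frac{V_2(RV_3-p_-V_1)}{v_-}
=\frac{\sigma_0p_-}{2v_-}\Big(V_1+\frac{V_2}{\sigma_0}\Big)^2+\frac{\sigma_0c_v}{2\theta_-}\Big(V_3+\frac{r_3V_2}{\sigma_0}\Big)^2 .
\end{align*}
The form $\bG$ is nonnegative and vanishes exactly on the line $\R r$.

\begin{lemma}\label{forms}
There is $\Lambda>0$, depending only on $U_-,R,\gamma$, such that both forms
\[
\Lambda\bG(V)-\bB(V)+\tfrac32\alpha r_3^{-2}V_3^2\qquad\text{and}\qquad \Lambda\bG(V)-\bB(V)+M_0(\ell\cdot V)^2
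\]
are positive definite.
\end{lemma}

\begin{proof}
We have $\bB(r)=\alpha$ and $\ell\cdot r=2\sigma_0^2$, so $M_0(\ell\cdot r)^2=12\alpha$. At $V=r$ the two forms therefore equal $(\frac32-1)\alpha$ and $(12-1)\alpha$. With $\Lambda=0$ they are thus positive on an open neighborhood of $\pm r/|r|$ in the unit sphere. On the rest of the sphere $\bG$ has a positive minimum, so a large $\Lambda$ works.
\end{proof}

We fix this $\Lambda$ and define the weight
\[
a=1+\Lambda(v^S-v^*)=1+O(\delta).
\]

\subsection{Relative entropy method}

Let $\bar p$ and $\bar s$ be the pressure and entropy of $\bar U$, and put $P=p-\bar p$ and $\zeta=s-\bar s$. Solutions of \eqref{sys} satisfy $s_t=\big(\frac{\kappa\theta_x}{v\theta}\big)_x+\frac{\kappa\theta_x^2}{v\theta^2}$. Subtracting the corresponding consequences of \eqref{bar}, we find
\begin{equation}\label{pert}
\phi_t-\psi_x=-F_1,\qquad \psi_t+P_x=-F_2,\qquad \zeta_t=q_x+h-F_s .
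\end{equation}
Here $F_s=RF_1/\bar v+c_vF_3/\bar\theta$, and
\[
q=\frac{\kappa\theta_x}{v\theta}-\frac{\kappa\bar\theta_x}{\bar v\bar\theta},\qquad
h=\frac{\kappa\theta_x^2}{v\theta^2}-\frac{\kappa\bar\theta_x^2}{\bar v\bar\theta^2}.
\]
By \eqref{mu}, $|h|\lesssim|W_x|^2+\mu\sd$, and
\begin{equation}\label{qh}
q=\kappa_0\vt_x+O(\eta|W_x|+\mu|W|),\qquad |W||h|\lesssim\cE,\qquad |q|+|\zeta_x|\lesssim\sd .
\end{equation}

Regard $p$, $\theta$ and $e=c_v\theta$ as functions of $Z=(v,s)$, so that $\nabla e=(-p,\theta)$. For any function $f$ of $Z$, write $f(Z|\bar Z)=f(Z)-f(\bar Z)-\nabla f(\bar Z)\cdot(Z-\bar Z)$. The relative entropy, multiplied by $\bar\theta$, is
\[
H=\frac{\psi^2}2+e(Z|\bar Z)=\frac{\psi^2}2+c_v\vt+\bar p\phi-\bar\theta\zeta=\frac12W\cdot\sS(U_-)W+O(\eta)|W|^2 .
\]
The chain rule gives
\[
\partial_te(Z|\bar Z)=\big(\nabla e(Z)-\nabla e(\bar Z)\big)\cdot(Z-\bar Z)_t+\bar Z_t\cdot(\nabla e)(Z|\bar Z).
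\]
Inserting \eqref{pert}, we obtain the exact identity
\begin{equation}\label{identity}
H_t+(\psi P)_x=\vt(q_x+h)-(\psi F_2-PF_1+\vt F_s)-\bar v_t\,p(Z|\bar Z)+\bar s_t\,\theta(Z|\bar Z).
\end{equation}

\subsection{Proof of Lemma \ref{L2}}

We multiply \eqref{identity} by $a$ and integrate over $\R$. There are four contributions to $\frac d{dt}\int aH$.

\smallskip
\noindent$\bullet$ {\bf The weight.} We have $a_x=\Lambda v^S_x$, $a_t=-(\sigma+\dot X)a_x$ and $P=(R\vt-\bar p\phi)/v$. Hence
\[
a_tH+a_x\psi P=-\Lambda v^S_x\bG(W)+O(\cE).
\]

\noindent$\bullet$ {\bf Heat conduction.} After an integration by parts, \eqref{qh} gives
\[
-(a\vt)_xq+a\vt h=-\kappa_0\vt_x^2+O(\cE).
\]

\noindent$\bullet$ {\bf The shift.} The formula for $P$ gives $\psi F_2-PF_1+\vt F_s=F\cdot\sS(\bar U)W+O(|F||W|^2)$. By \eqref{bar}, \eqref{logistic} and \eqref{Xdot}, the contribution of this term is
\[
\ds\dot X\big(\ell\cdot\av W+O(\eta)\av{|W|}\big)+O\Big(\int|Q||W|\Big)=-M_0\ds\big(\ell\cdot\av W\big)^2+O\Big(\int\cE\Big).
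\]

\noindent$\bullet$ {\bf The profile.} We have
\[
\bar v_t=u^R_x-(\sigma_0+O(\eta))v^S_x+O(\delta\omega),\qquad |\bar s_t|\lesssim\delta(u^R_x+v^S_x+\omega).
\]
The second bound holds because $U^R$ has constant entropy and the gradient of $s(U)$ at $U_-$ is orthogonal to $r$.

Since $p=Rv^{-\gamma}e^{s/c_v}$, its Hessian in the direction $(\phi,\zeta)$ is $p\,[(\zeta/c_v-\gamma\phi/v)^2+\gamma\phi^2/v^2]$. To first order, $\zeta/c_v-\gamma\phi/v=\vt/\theta-\phi/v$. Therefore
\[
\sigma_0\,p(Z|\bar Z)=\bB(W)+O(\eta)(\phi^2+\vt^2),\qquad |\theta(Z|\bar Z)|\lesssim\phi^2+\vt^2 .
\]
As $\bB(W)\ge c(\phi^2+\vt^2)$, the terms containing $u^R_x\ge0$ have a nonpositive sum. Thus
\[
a\big(-\bar v_t\,p(Z|\bar Z)+\bar s_t\,\theta(Z|\bar Z)\big)\le v^S_x\bB(W)+C\cE .
\]

\noindent$\bullet$ {\bf Conclusion.} Adding the four contributions, we get
\begin{equation}\label{sum}
\frac d{dt}\int aH+\kappa_0\|\vt_x\|^2+\ds\Big[\av{(\Lambda\bG-\bB)(W)}+M_0\big(\ell\cdot\av W\big)^2\Big]\le C\int\cE .
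\end{equation}
Write $W=\av W+W^\circ$, and let $\vt^\circ$ be the third component of $W^\circ$. By the Cauchy--Schwarz inequality and Fubini's theorem,
\begin{align*}
\av{(\vt^\circ)^2}&=\int_0^1\!\!\int_{y_1}^1\Big(\int_{y_1}^{y_2}\vt_y\,dy\Big)^2dy_2\,dy_1\\
&\le\int_0^1\vt_y^2\Big(\int_0^y\!\!\int_y^1(y_2-y_1)\,dy_2\,dy_1\Big)dy=\frac12\int_0^1y(1-y)\vt_y^2\,dy .
\end{align*}
This is the Poincar\'e inequality of \cite[Lemma 2.9]{KV21}. Since $\|\vt_x\|^2=\int_0^1y_x\vt_y^2\,dy$ and $\frac45\cdot2>\frac32$, the second relation in \eqref{logistic} gives
\[
\tfrac45\kappa_0\|\vt_x\|^2\ge\tfrac32\alpha r_3^{-2}\ds\av{(\vt^\circ)^2}.
\]
Every quadratic form $\mathbf b$ satisfies $\av{\mathbf b(W)}=\mathbf b(\av W)+\av{\mathbf b(W^\circ)}$. We use this for $\mathbf b=\Lambda\bG-\bB$ in \eqref{sum}. The first form of Lemma \ref{forms} then applies to $W^\circ$, and the second to $\av W$. As $\cG^S=\ds(|\av W|^2+\av{|W^\circ|^2})$, we obtain
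\[
\frac d{dt}\int aH+\frac{\kappa_0}5\|\vt_x\|^2+c\,\cG^S\le C\int\cE .
\]
The density $aH$ is comparable to $|W|^2$, so integration in time and \eqref{err} finish the proof. \qed

\section{Proof of Proposition \ref{apriori}}\label{s5}

\subsection{Second-order derivative estimates}

Put $b=\kappa/(c_vv_-)$. Subtracting \eqref{bar} from $U_t+\cL(U)=0$, we can write the equation for $W$ in two ways:
\begin{align}
W_t+A(U)W_x&=(b\vt_{xx}+\hat f)\be_3+f,\label{quasi}\\
W_t+A(U_-)W_x&=b\vt_{xx}\be_3+f_0 .\label{frozen}
\end{align}
Here
\begin{gather*}
f=-F-\big(A(U)-A(\bar U)\big)\bar U_x,\qquad f_0=f+\hat f\be_3+\big(A(U_-)-A(U)\big)W_x,\\
\hat f=\frac\kappa{c_v}\Big[\Big(\frac1v-\frac1{v_-}\Big)\vt_{xx}+\Big(\frac1v-\frac1{\bar v}\Big)\bar\theta_{xx}-\frac{v_x\theta_x}{v^2}+\frac{\bar v_x\bar\theta_x}{\bar v^2}\Big].
\end{gather*}
By the product rule and \eqref{mu}, the functions $\partial_x^k(f+F)$ for $k\le2$ and $\partial_x^k\hat f$ for $k\le1$ are bounded pointwise by
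\[
C\mu|W|+C\eta\big(|W_x|+|W_{xx}|+|\vt_{xxx}|\big).
\]
By Lemma \ref{lemS} and \eqref{Xdot}, $\|\dot XU^S_x\|_{H^2}^2\lesssim\ds^3\dot X^2\lesssim\ds^2\cG^S$. Hence \eqref{mu} and Lemma \ref{lemQ} give
\begin{equation}\label{source}
\|f\|_{L^2_TH^2}+\|\hat f\|_{L^2_TH^1}+\|f_0\|_{L^2_TH^1}\lesssim\eta\cN+\delta^{1/2}.
\end{equation}

\begin{lemma}\label{H2}
$\displaystyle\ \sup_{[0,T]}\|W\|_{H^2}^2+\int_0^T\|\vt_x\|_{H^2}^2\,dt\lesssim\cR$.
\end{lemma}

\begin{proof}
Let $Y=W_{xx}$, $A=A(U)$ and $\sS=\sS(U)$. Differentiate \eqref{quasi} twice and multiply by $\sS Y$. Since $\sS A$ is symmetric,
\begin{multline*}
\frac12\frac d{dt}\int Y\cdot\sS Y+\int\Big(\frac{c_v}\theta\vt_{xx}\Big)_x(b\vt_{xxx}+\hat f_x)\\
=\frac12\int Y\cdot\big(\sS_t+(\sS A)_x\big)Y+\int\sS Y\cdot(f_{xx}-2A_xY-A_{xx}W_x).
\end{multline*}
In the class \eqref{class} this identity is justified by mollifying in $x$. Indeed $A$ is Lipschitz in $x$, so the commutator of $A\partial_x$ with the mollifier, applied to $Y$, tends to zero in $L^2_TL^2$ by Friedrichs' lemma.

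We have $|U_x|+\|A_{xx}\|\lesssim\eta$, and \eqref{sys} gives $|\sS_t|\lesssim\eta+|\vt_{xx}|$. Also $\|W_x\|_{L^\infty}+\|\vt_{xx}\|_{L^\infty}\lesssim D$ and $\|Y\|\le\min\{\eta,D\}$. Therefore
\[
\frac d{dt}\int Y\cdot\sS Y+c\|\vt_{xxx}\|^2\le C\eta D^2+CD\big(\|f\|_{H^2}+\|\hat f\|_{H^1}\big).
\]
By \eqref{source}, the time integral of the right side is $O(\cR)$. The lemma follows from Lemma \ref{L2} and the inequalities $\|W_x\|^2\le\|W\|\|W_{xx}\|$ and $\|\vt_{xx}\|^2\le\|\vt_x\|\|\vt_{xxx}\|$.
\end{proof}

\subsection{Space-time estimates for volume and velocity}

\begin{lemma}\label{cross}
$\displaystyle\ \int_0^T\|W_x\|_{H^1}^2\,dt\lesssim\cR$.
\end{lemma}

\begin{proof}
Let $\chi=\phi+2c_v\vt/p_-$. By \eqref{frozen}, both $\chi_t+\psi_x$ and $\psi_t-(p_-/v_-)\chi_x$ are linear combinations, with constant coefficients, of $\vt_x$, $\vt_{xx}$ and the components of $f_0$. Thus
\begin{align*}
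\frac d{dt}(\psi,\chi_x)_{H^1}&=(\psi_t,\chi_x)_{H^1}-(\psi_x,\chi_t)_{H^1}\\
&\ge\frac{p_-}{v_-}\|\chi_x\|_{H^1}^2+\|\psi_x\|_{H^1}^2-C\|W_x\|_{H^1}\big(\|\vt_x\|_{H^2}+\|f_0\|_{H^1}\big)\\
&\ge c\|W_x\|_{H^1}^2-C\|\vt_x\|_{H^2}^2-CD\|f_0\|_{H^1}.
\end{align*}
The first line is valid because $W\in C([0,T];H^2)$ and $W_t\in L^2_TH^1$. Since $|(\psi,\chi_x)_{H^1}|\lesssim\|W\|_{H^2}^2$, it remains to integrate in time and use Lemma \ref{H2} and \eqref{source}.
\end{proof}

\subsection{Space-time estimate near the contact wave}

\begin{lemma}\label{hardy}
$\displaystyle\ \iint\omega|W|^2\lesssim\cR$.
\end{lemma}

\begin{proof}
By \eqref{Xdot}, $\int|\dot X|v^S_x|W|\lesssim\cG^S$. So Lemmas \ref{L2} and \ref{cross}, with \eqref{mu}, \eqref{err} and \eqref{qh}, give
\begin{equation}\label{known}
\sup_{[0,T]}\|W\|^2+\iint\Big(\sd^2+v^S_x|W|^2+|W|\big(|h|+|F|\big)\Big)\lesssim\cR .
\end{equation}
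The map $U\mapsto(s,u,p)$ is a diffeomorphism near $U_-$, so $|W|^2\lesssim\zeta^2+\psi^2+P^2$. We estimate $\zeta$ and $(\psi,P)$ separately.

\smallskip
\noindent$\bullet$ {\bf The entropy.} The function $\rho=\tau\omega$ satisfies $0<\rho\le1$, $\rho_t=x^2\omega^2$ and $|\rho_x|\le2|x|\omega$. Multiplying the last equation in \eqref{pert} by $\rho\zeta$, we get
\[
\frac12\int x^2\omega^2\zeta^2=\frac12\frac d{dt}\int\rho\zeta^2+\int(\rho\zeta)_xq-\int\rho\zeta(h-F_s).
\]
By \eqref{qh}, $|(\rho\zeta)_xq|\le\frac14x^2\omega^2\zeta^2+C\sd^2$. Hence \eqref{known} gives $\iint x^2\omega^2\zeta^2\lesssim\cR$. Since $(x\omega)_x=\omega-2x^2\omega^2$,
\[
\int\omega\zeta^2=2\int x^2\omega^2\zeta^2-2\int x\omega\zeta\zeta_x\le3\int x^2\omega^2\zeta^2+\|\zeta_x\|^2 .
\]
Thus $\iint\omega\zeta^2\lesssim\cR$.

\smallskip
\noindent$\bullet$ {\bf The velocity and the pressure.} We have $\nabla p(Z)=(-\gamma p/v,\,p/c_v)$ and
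\[
P_t=\nabla p(Z)\cdot(\phi_t,\zeta_t)+\big(\nabla p(Z)-\nabla p(\bar Z)\big)\cdot\bar Z_t .
\]
So \eqref{pert} and \eqref{mu} give
\[
\psi_t+P_x=-F_2,\qquad P_t+\frac{\gamma p}v\psi_x=\frac p{c_v}\,q_x+O\big(|h|+|F|+\mu|W|\big).
\]
Let $g=\tau^{-1/2}\arctan(x/\sqrt\tau)$. Then $g_x=\omega$, $|g|\lesssim\tau^{-1/2}$ and $|g_t|\lesssim\tau^{-3/2}$. We multiply the two equations by $gP$ and $g\psi$, add, and integrate by parts. Using $|(\gamma p/v)_x|\lesssim|W_x|+\mu$ and $|(pg\psi)_x|\lesssim\omega|\psi|+\sd$, we find
\begin{multline*}
\frac12\int\omega\Big(P^2+\frac{\gamma p}v\psi^2\Big)\le\frac d{dt}\int g\psi P+C\int\Big(\omega|\psi|\sd+\sd^2+|W|\big(|h|+|F|\big)\Big)\\
+C\int\big(\tau^{-3/2}+\tau^{-1/2}\mu+\tau^{-1/2}|W_x|\big)|W|^2 .
\end{multline*}
As $\omega\le1$, the term $\omega|\psi|\sd$ is absorbed by the left side at the cost of $C\sd^2$. For the last integral we use $\tau^{-1/2}\mu\lesssim v^S_x+\tau^{-3/2}+\delta\omega$ and
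\[
\tau^{-1/2}\int|W_x||W|^2\lesssim\tau^{-1/2}\|W\|^{3/2}\|W_x\|^{3/2}\lesssim\|W_x\|^2+\tau^{-2}\|W\|^6 .
\]
Now integrate in time. The functions $\tau^{-3/2}$ and $\tau^{-2}$ are integrable, $\|W\|\le1$, and $\delta\iint\omega|W|^2\le\eta\cN^2$. So \eqref{known} gives $\iint\omega(\psi^2+P^2)\lesssim\cR$.
\end{proof}

\subsection{Conclusion}

Lemmas \ref{L2} and \ref{H2}--\ref{hardy} bound every term of $\cN^2$, so
\[
\cN^2\le C\big(\|W(0)\|_{H^2}^2+\eta\,\cN^2+\delta^{1/4}\cN\big).
\]
Choose $\eps_1$ and $\delta_1$ so small that $C\eta\le\frac12$. Then $\cN\lesssim\|W(0)\|_{H^2}+\delta^{1/4}$. By \eqref{frozen} and \eqref{source}, $\|W_t\|_{L^2_TL^2}\lesssim\cN+\delta^{1/2}$. This proves Proposition \ref{apriori}, and with it Theorem \ref{main}. \qed

\end{document}
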